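\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bI}{{\bf I}}
\newcommand{\cf}{{\cal F}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Asymptotic independence in parallel server systems\\ of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Systems of $n$ parallel servers with multi-component jobs are studied without any symmetry assumption. The servers may differ, and the sets of servers available to the jobs are arbitrary, subject only to local bounds. For a wide class of monotone work-conserving models we show that the steady-state dependence, summed over all pairs of servers, is $O(n)$, uniformly in the topology and in the load. This gives the steady-state asymptotic independence with an error of the optimal order $1/n$. The class includes water-filling, fork-join, shortest-queue routing, cancel-on-start redundancy, and cancel-on-completion redundancy with exponential replicas, the last one also under processor sharing. We further show that a typical server approaches its steady state in a time that does not depend on $n$. This identifies the steady-state limit on sparse graphs. For cancel-on-completion redundancy with non-exponential, possibly dependent, replica sizes, which is not work-conserving, we prove the asymptotic independence on every topology, outside a set of arrival rates of vanishing measure.

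The proofs use neither mean-field limits nor their fixed points. They rest on bounding the influence that one event has on the future of the system.
\end{abstract}

\section{Introduction}

This paper is about the steady-state asymptotic independence (SSAI) of servers in large parallel server systems, the property behind most performance formulas for load balancing and redundancy. Shneer and Stolyar \cite{SS} proved it for a system with multi-component jobs, in which the servers are identical and each job selects its servers uniformly at random. They suggested that SSAI should extend to other models that are monotone, conserve work, and steer new work towards less loaded servers. We show that, under local bounds on the parameters, the first two properties suffice, that they give a bound of the optimal order for each finite $n$, and that no mean-field structure is needed. We also obtain a result without work conservation.

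In our setting there are $n$ servers, with possibly different rates. Jobs of class $j$ arrive at rate $\lambda_j$ and may only use a given {\em selection set} $S_j$ of servers. The selection sets have bounded size, and each server is selected at a bounded rate. Nothing else is assumed about the {\em topology}, that is, about the collection of the sets $S_j$ and rates $\lambda_j$. It may be the complete hypergraph, a ring, a random regular graph, or the placement of file replicas in a storage system.

We have three {\bf main results}. Theorem~\ref{thm-main} and Corollary~\ref{cor-main} give the {\bf steady-state asymptotic independence on every topology} for the work-conserving models. The dependence among $m$ randomly chosen servers is $O(m^2/n)$. The dependence among the servers selected by a typical job is $O(\eta)$, where $\eta$ is the largest rate at which two given servers are selected together. Theorem~\ref{thm-relax} and Corollary~\ref{cor-local} show that {\bf the steady state is determined locally}: the limits $n\to\infty$ and $t\to\infty$ commute at every sub-critical load, in particular on graphs of bounded degree. Theorem~\ref{thm-coc} and Corollary~\ref{cor-coc} treat {\bf cancel-on-completion redundancy with non-exponential replica sizes}. On any sequence of topologies, SSAI can fail only at an arrival rate at which the limiting mean truncated workload jumps.

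The method is as follows. A steady-state variance equals the sum, over all past events, of the squared influence of the event on the present. In a monotone work-conserving system one extra job creates an excess of work that never grows. Whenever this excess is located at a server with a small backlog, it has a fixed chance of being served and disappearing. Its influence on the small backlogs is therefore both bounded and integrable in time, however it travels through the system. Without work conservation the excess may grow. In that case we bound the influence of an old job by the effect of a slight slowdown of all servers, and this effect is small for most arrival rates.

Sections~\ref{sec-disc} and \ref{sec-prev} discuss the results and the literature, and Section~\ref{sec-not} fixes notation. The models and the theorems are stated in Section~\ref{sec-model}. Section~\ref{sec-prop} establishes the properties of the models that we use, and Section~\ref{sec-cov} gives the covariance identity. Sections~\ref{sec-empty} and \ref{sec-finite} study the process started from the empty state. The three theorems are proved in Sections~\ref{sec-pf1}--\ref{sec-pf3}.

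\section{Discussion of the model and main results}
\label{sec-disc}

Under First-Come-First-Served (FCFS), the delay of a job is a function of its component sizes and of the workloads of the servers it selects. Delay formulas, such as those in \cite{Gardner,Hellemans,Vulimiri}, treat these workloads as independent. Corollary~\ref{cor-main} justifies this whenever $\eta$ is small, that is, whenever each server shares its jobs with many different partners. Neither expansion nor homogeneity is required. For uniform selection $\eta$ is of order $1/n$.

If each server has a bounded number of partners, neighbouring servers remain dependent as $n\to\infty$, and no closed equation for a single server is available. Distant servers are still nearly independent, in the sense of Corollary~\ref{cor-main}. Corollary~\ref{cor-local} shows that the empirical distribution has a deterministic limit, which depends only on the local structure of the topology. For example, all sequences of $3$-regular graphs with growing girth, with jobs arriving on the edges, have the same limit at every load below $1$.

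A similar difficulty arises for redundancy under processor sharing, even with uniform selection: two servers keep interacting for as long as they hold replicas of the same job. Our results give SSAI and the existence of the limit in this case too.

The results have the following limits. Least-load placement on a general topology is covered only for service times with a decreasing hazard rate, bounded away from $0$ and $\infty$. With general sizes the workloads of labelled servers are not monotone: a job of size $10$ turns $(0,1)\le(2,1)$ into $(10,1)$ and $(2,11)$. For the model of \cite{SS}, where servers can be relabelled, general sizes are allowed, but we need second moments, whereas \cite{SS} needs only first moments. Theorem~\ref{thm-coc} excludes power-law tails and does not identify the limit. We do not determine whether its exceptional arrival rates can actually occur.

\section{Previous work}
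\label{sec-prev}

For identical servers and uniform selection, SSAI was proved in \cite{VDK} for shortest-queue routing with exponential service. Paper \cite{BLP} covers decreasing hazard rates and least-load routing, and \cite{SS} covers multi-component jobs. Errors of order $1/n$ are known for the exponential shortest-queue model \cite{LM} and for mean-field models with an exponentially stable fixed point \cite{Gast17}. Paper \cite{Wang} treats a fork-join system, and uses positive association to bound the delay.

Cancel-on-completion redundancy with general replica sizes is studied in \cite{St22,St25}, again with identical servers and uniform selection. These papers prove SSAI under sufficient conditions, which cover the full range of loads for i.i.d.\ sizes with increasing hazard rate. Where they apply, they give more than Theorem~\ref{thm-coc}, since they identify the limit.

For topologies whose degrees tend to infinity, mean-field limits of shortest-queue routing with exponential service are obtained in \cite{BMW} over finite intervals and in \cite{RM} in steady state. For bounded degrees, limits of interacting particle systems over finite intervals are given in \cite{GR}; see \cite{Ramanan} for a discussion aimed at queueing networks. The steady state of load balancing on such graphs has been studied by approximations \cite{Gast15}. The same is true of redundancy under processor sharing \cite{GVH}. We know of no earlier proof that the steady state converges at all sub-critical loads in these settings.

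Stability under compatibility constraints goes back to \cite{FC}. For redundancy with independent exponential replicas under processor sharing, it was proved for uniform selection in \cite{Anton} and conjectured for general topologies in \cite{AntonSurvey}. Theorem~\ref{thm-relax} includes the latter statement.

Several of our tools are borrowed. The idea that an unselected server carries an excess of work down to level zero, where it affects the number of busy servers, is taken from \cite{SS}. That monotone maps are non-expansive if they conserve mass or commute with constants is due to Crandall and Tartar \cite{CT}. The covariance identity is standard (see \cite{LP} for Poisson functionals), and the inequalities we derive from it are versions of those of Harris \cite{Harris} and Newman \cite{Newman}. Averaging the total influence over a parameter is a familiar device in the theory of sharp thresholds \cite{FK}.

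\section{Basic notation}
\label{sec-not}

We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum, and $\bI$ for an indicator. ``Increasing'' is meant in the weak sense. The letter $w$ denotes a positive integer. The class $\cf_w$ consists of the $1$-Lipschitz functions $f:[0,\infty]\to[0,1]$ that are constant on $[w,\infty]$.

A number $\beta\ge1$, which bounds the local parameters of a system, is fixed throughout. Constants $C$ depend only on $\beta$, and constants $C_w$ only on $\beta$ and $w$. Their values may change from line to line. The superscript $\emptyset$ marks a process started from the empty state, and the time argument $\infty$ marks the steady state.

\section{Formal model and main results}
\label{sec-model}

\subsection{Model}

There are $n$ servers and finitely many job classes. Class $j$ jobs arrive as a Poisson process of rate $\lambda_j$. The class has a selection set $S_j$ and an integer $1\le k_j\le|S_j|$. The set $S_j$ is listed in a fixed order, which is used to break ties. (Random selection and random tie-breaking are obtained by splitting a class into several.) Server $i$ has rate $\mu_i$. We assume that
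\begin{equation}\label{eq-local}
|S_j|\le\beta,\qquad \sum_{j:\,i\in S_j}\lambda_j\le\beta,\qquad 1/\beta\le\mu_i\le\beta .
\end{equation}
The arrival processes, the size vectors of different jobs and the service times are independent.

In each model server $i$ has a {\em backlog} $L_i\ge0$, which is zero exactly when the server is idle. The {\em workload} $W_i$ of an FCFS server is the time it would take to become idle if no more jobs arrived. It decreases at rate $1$ while positive.

\medskip
{\em (M1) Water-filling and exponential cancel-on-completion.} Here $L_i=W_i$, and each class is of one of two types. A {\em water-filling} job has components of sizes $\xi_1,\dots,\xi_{k_j}$, with an arbitrary joint law such that $\E(\sum_m\xi_m)^2\le\beta$. The components are placed in turn. Component $m$ is poured into a prescribed non-empty set $S_{jm}\subseteq S_j$:
\begin{equation}\label{eq-wf}
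W_i\mapsto W_i\vee z,\quad i\in S_{jm},\qquad\mbox{where } \sum_{i\in S_{jm}}\mu_i(z-W_i)^+=\xi_m .
\end{equation}
(Singletons $S_{jm}$ give fork-join jobs.) A {\em cancel-on-completion} job places a replica of duration $\xi_i$ on each $i\in S_j$, and leaves when $k_j$ replicas are complete:
\begin{equation}\label{eq-coc}
W_i\mapsto W_i\vee\big((W_i+\xi_i)\wedge z\big),\quad i\in S_j,
\end{equation}
where $z$ is the $k_j$-th smallest of the numbers $W_l+\xi_l$, $l\in S_j$. In (M1) the $\xi_i$ are independent and exponential with rates $\mu_i$.

{\em (M2) The model of \cite{SS}.} Here $\mu_i=1$, $L_i=W_i$, and selection sets are drawn uniformly at random. Component sizes are exchangeable, with $\E(\sum_m\xi_m)^2\le\beta$. A least-load job adds $\xi_m$ to the $m$-th least loaded selected server. A water-filling job pours its components in turn into the selection set, and withdraws one least loaded server from that set after each component.

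{\em (M3) Shortest queues.} Here $L_i$ is the number of components at server $i$. The $k_j$ components of a job join the $k_j$ shortest queues in $S_j$, and service is FCFS. The service times at server $i$ are i.i.d.\ with mean $1/\mu_i$. Their hazard rate $h_i$ is non-increasing and takes values in $[1/\beta,\beta]$. (This allows exponential and hyperexponential laws.)

{\em (M4) Cancel-on-start.} The servers are as in (M3). A job places a replica on each server of $S_j$. When $k_j$ replicas have started service, the others are cancelled. The backlog $L_i$ is the number of replicas at server $i$. In terms of workloads, this is least-load placement.

{\em (M5) Cancel-on-completion under other disciplines.} Jobs are of the cancel-on-completion type of (M1), and $L_i$ is the number of replicas at server $i$. Each server uses processor sharing (PS), or preemptive class priorities with FCFS or Last-Come-First-Served order within a priority level.

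{\em (M6) General cancel-on-completion.} Here $L_i=W_i$, and all jobs act by \eqref{eq-coc}. Each job draws independent variables $Z_1,\dots,Z_r\ge0$ from fixed laws $G_1,\dots,G_r$. Each of these laws has bounded support, or has a tail $\bar G$ satisfying
\begin{equation}\label{eq-rapid}
\lim_{x\to\infty}\bar G(sx)/\bar G(x)=0\qquad\mbox{for every } s>1 .
\end{equation}
The replica durations are $\xi_i=\phi_{ji}(Z_1,\dots,Z_r)$, where the $\phi_{ji}$ are polynomials of degree at most $\beta$ with coefficients in $[0,\beta]$.

\medskip
Condition \eqref{eq-rapid} holds for phase-type, gamma, Weibull and lognormal laws. Model (M6) includes independent replicas, identical replicas, and a common job size multiplied by independent server slowdowns.

\subsection{Steady state. Measure of dependence}

A system is {\em stable} if the mean time between its entrances to the empty state is finite. The process is then regenerative, and its stationary distribution is denoted by $\pi$. For (M6) we do not assume stability. There $W(\infty)\in[0,\infty]^n$ is the limit in distribution of $W^\emptyset(t)$, which exists by Lemma~\ref{lem-mon}.

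For (M1)--(M5), an {\em assignment} is an array $a_{ji}\ge0$, vanishing for $i\notin S_j$, of the following form. For a water-filling class of (M1), it is obtained by dividing each $\E\xi_m$ among the servers of $S_{jm}$. In (M2), it divides $\E\sum_m\xi_m$ equally over $S_j$. In all other cases, $a_{ji}\le1$ and $\sum_ia_{ji}=k_j$. The {\em load} is
$$
\rho=\min_a\max_i\frac1{\mu_i}\sum_j\lambda_ja_{ji}.
$$

We measure the steady-state dependence within a set $A$ of servers by
$$
D_w(A)=\sup_{f_i\in\cf_w}\Big|\E\prod_{i\in A}f_i(L_i(\infty))-\prod_{i\in A}\E f_i(L_i(\infty))\Big| .
$$
Finally, for $i\ne l$ let $\lambda_{il}=\sum_{j:\,i,l\in S_j}\lambda_j$, and let $\eta=\max_{i\ne l}\lambda_{il}$.

\subsection{Main results}

\begin{thm}
\label{thm-main}
Consider a stable system of any of the kinds (M1)--(M5). For each $w$ there are numbers $c_{il}=c_{li}\ge0$ such that
\begin{equation}\label{eq-D}
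D_w(A)\le\sum_{i,l\in A,\ i<l}c_{il}\qquad\mbox{for every set $A$ of servers,}
\end{equation}
and
\begin{equation}\label{eq-sum}
\sum_{i,l}c_{il}\le C_w\,n .
\end{equation}
In (M4) the same is true with the workloads in place of the $L_i$.
\end{thm}

\begin{cor}[Steady-state asymptotic independence]
\label{cor-main}
Under the conditions of Theorem~\ref{thm-main}, let $A$ be a uniformly chosen set of $m$ servers, and let $f_i\in\cf_w$. Then
$$
\E D_w(A)\le\frac{C_wm^2}{n},\qquad
\frac1n\sum_j\lambda_jD_w(S_j)\le C_w\eta,\qquad
\Var\Big[\frac1n\sum_if_i(L_i(\infty))\Big]\le\frac{C_w}n .
$$
\end{cor}

The corollary is immediate. A given pair belongs to $A$ with probability at most $m^2/n^2$. Next, $\sum_j\lambda_jD_w(S_j)\le\sum_{i<l}\lambda_{il}c_{il}$. The last bound follows from \eqref{eq-D} for two-element sets.

For $t\ge2$, put $\epsilon(t)=t^{-1/2}$ in (M1)--(M4), and $\epsilon(t)=(\log t)^{-1/2}$ in (M5).

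\begin{thm}
\label{thm-relax}
Consider a system of one of the kinds (M1)--(M4), or of kind (M5) with PS at every server. If $\rho<1$, the system is stable. Moreover, for $w,t\ge2$ and $f_i\in\cf_w$,
\begin{equation}\label{eq-tight}
\frac1n\sum_i\pr\{L_i(\infty)>w\}\le\frac{C\epsilon(w)}{1-\rho},
\end{equation}
\begin{equation}\label{eq-relax}
\frac1n\sum_i\big|\E f_i(L_i(\infty))-\E f_i(L^\emptyset_i(t))\big|\le C_w\,\epsilon(t).
\end{equation}
\end{thm}

Now consider a sequence of systems of the same kind, with $n\to\infty$, in which servers and classes carry labels from a fixed finite set. The label of a server determines its service parameters. The label of a class determines its type, $|S_j|$, $k_j$, the size law, and the positions of the sets $S_{jm}$ in the list $S_j$. Let ${\cal H}^n_t$ be the random labelled hypergraph on the servers whose ordered hyperedges are the selection sets of the jobs arriving in $[0,t]$. We say that the sequence {\em converges locally} if, for each $t$ and each radius, the neighbourhood in ${\cal H}^n_t$ of a uniformly chosen server converges in distribution.

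This holds for topologies of bounded degree, with $\lambda_j$ determined by the label, that converge in the sense of Benjamini and Schramm \cite{BS}. Rings, tori and random regular graphs are examples. It also holds for identical servers with uniform selection and fixed arrival rates per server, where the limit is a Poisson Galton--Watson hypertree.

\begin{cor}[Steady-state limit]
\label{cor-local}
Consider a locally converging sequence of systems of kind (M1), (M3), (M4), or (M5) with PS, with loads at most some $\rho<1$. Then there is a probability distribution $\nu$ on $[0,\infty)$, determined by the limits of the neighbourhoods, such that for every bounded continuous $f$,
$$
\frac1n\sum_if(L^n_i(\infty))\to\int f\,d\nu=\lim_{t\to\infty}\lim_{n\to\infty}\frac1n\sum_i\E f(L_i^{n,\emptyset}(t))
$$
in probability.
\end{cor}

In (M6) we multiply all arrival rates by a parameter $\theta\in(0,1]$, and we let $c_{il}(\theta)$ be the covariance of $W_i(\infty)\wedge w$ and $W_l(\infty)\wedge w$.

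\begin{thm}
\label{thm-coc}
For each $w$ and $\varepsilon>0$ there is an $N$, depending only on $w,\varepsilon,\beta$ and $G_1,\dots,G_r$, with the following property. In every system of kind (M6), the $c_{il}(\theta)$ are non-negative and satisfy \eqref{eq-D}. For every server $i$, there are fewer than $N$ servers $l$ such that
$$
\int_0^1c_{il}(\theta)\,d\theta>\varepsilon .
$$
\end{thm}

\begin{cor}
\label{cor-coc}
Consider a sequence of systems of kind (M6) with $n\to\infty$. Fix $w$ and $m$, and let $A$ be a uniformly chosen set of $m$ servers.

(i) $\E D_w(A)\to0$ in $L^1(d\theta)$. If $\eta\to0$, then also $n^{-1}\sum_j\lambda_jD_w(S_j)\to0$ in $L^1(d\theta)$.

(ii) Suppose $n^{-1}\sum_i\E[W^n_i(\infty)\wedge w]$ converges for each $\theta$. Then the convergences in (i) hold at every $\theta\in(0,1)$ at which the limit is continuous, hence at all but countably many $\theta$.
\end{cor}

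The means in (ii) are increasing in $\theta$, so the assumption of (ii) always holds along a subsequence.

\section{Basic properties of the models}
\label{sec-prop}

\subsection{State spaces. Monotonicity}

In (M1) and (M6) the state is the workload vector. In (M2) it is the workload vector sorted in increasing order, and $L_i$, as a function of the state, is its $i$-th entry. In (M3) the state consists of the $L_i$ and the elapsed service times $e_i$, with $e_i=0$ at an idle server. These states are ordered component-wise.

In (M5) the state is the list of the jobs present, in order of arrival, each with its class and its set of remaining replicas. We write $x\le y$ if $x$ is obtained from $y$ by deleting jobs and replicas. In (M4) the state consists of such a list for the {\em waiting} replicas, together with the busy indicators and the $e_i$; all three parts are compared. In both models a listed job of class $j$ has more than $|S_j|-k_j$ listed replicas. We call the excess over $|S_j|-k_j$ its {\em need}. When the need falls to $0$, the remaining listed replicas are cancelled.

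In each model the state $X(t)$ is a Markov process that moves deterministically between jumps. Its jump kernel $q(x,dy)$ has a bounded total rate. Its semigroup is denoted by $P_t$. The $L_i$ are increasing functions of the state, and the empty state is the least one.

\begin{lem}
\label{lem-mon}
In (M1)--(M6), every jump leads to a state comparable with the current one. Two processes started from $x\le y$ can be coupled so that they remain ordered, even if the second one receives additional jobs. Consequently, $X^\emptyset(t)$ is stochastically increasing in $t$.
\end{lem}

{\em Proof.} An arrival moves the state up, and a service completion moves it down. It remains to check that common events preserve the order; the motion between jumps clearly does.

In (M1) and (M6), use the same arrivals and sizes. The maps \eqref{eq-wf} and \eqref{eq-coc} are increasing in $W$. In (M2), let a job select the same ranks in both systems, as in \cite{SS}. The sorted new workloads of the selected servers are increasing functions of their sorted old workloads, so the order is preserved.

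In (M3)--(M5), give server $i$ a Poisson process of {\em service marks} of rate $\beta$, each with a label $u$ uniform on $[0,\beta]$. A mark causes a completion if the server is busy and $u\le h_i(e_i)$, or $u\le\mu_i$ in (M5). Since $h_i$ is non-increasing, a mark that causes a completion in $y$ also causes one in $x$, unless the server is idle in $x$. This settles service marks in (M3).

In (M4) and (M5), a completion at $i$ removes from the list the top-ranked replica at $i$, if there is one. The ranking is given by the discipline. For PS we take a fresh uniform ranking of the replicas in $y$, and restrict it to $x$. If the replica removed from $y$ is present in $x$, it is top-ranked there and is removed too. If its job is cancelled in $y$ and is listed in $x$, then it had need $1$ in $y$. So it had the same replicas in $x$, and it is cancelled there as well. In (M4), if the server starts a new service in $x$, it also has a waiting replica in $y$.

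Now consider an arrival. In (M5) it adds the same replicas to both lists. In (M3), suppose that server $i$ receives a component in $x$ and $L_i(x)=L_i(y)$. The other queues are no shorter in $y$, so $i$ receives a component in $y$ too. In (M4), a server that is among the first $k_j$ idle servers of $S_j$ in $x$ is, in $y$, either busy or among the first $k_j$ idle ones. If the job has to wait in $x$, it has to wait in $y$, and in each system its waiting replicas are at the previously busy servers of $S_j$. $\Box$

\medskip
For states $x\le y$ and a function $F$, write
$$
\Delta_tF=P_tF(y)-P_tF(x).
$$
This is non-negative if $F$ is increasing. We will mostly use the functions
$$
B=\sum_i\mu_i\bI\{L_i>0\},\qquad U=\sum_iL_i\wedge w .
$$

\subsection{Work conservation}

\begin{lem}
\label{lem-cons}
In (M1)--(M5) there are a constant $\Lambda$ and an increasing function $V$, vanishing at the empty state, such that
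\begin{equation}\label{eq-cons}
P_tV(x)=V(x)+\Lambda t-\int_0^tP_sB(x)\,ds,\qquad \int q(x,dy)\,[V(y)-V(x)]^2\le Cn,
\end{equation}
and $\sum_i[L_i(y)-L_i(x)]\le\beta[V(y)-V(x)]$ for $x\le y$. Consequently, for $x\le y$,
\begin{equation}\label{eq-contr}
\Delta_tU\le\beta\Delta_0V,\qquad\int_0^\infty\Delta_tB\,dt\le\Delta_0V .
\end{equation}
\end{lem}

{\em Proof.} In (M1) and (M2) take $V=\sum_i\mu_iW_i$. A water-filling or least-load job increases $V$ by $\sum_m\xi_m$. Under \eqref{eq-coc}, server $i$ works on the replica between its old workload $W_i$ and its new workload $W_i'$, and completes it at rate $\mu_i$. Thus $\sum_i\mu_i(W_i'-W_i)$ is the compensator of the number of completed replicas, evaluated at the $k_j$-th completion. It has the Erlang law with mean $k_j$ and variance $k_j$, whatever the state.

In (M5) let $V$ be the total need of the jobs. An arrival adds $k_j$ to it, and a completion subtracts $1$.

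In (M3) and (M4) let $r_i(e)$ be $\mu_i$ times the mean residual service time after elapsed time $e$. This function is increasing, and
$$
r_i(0)=1,\qquad r_i\le\beta^2,\qquad r_i'-h_ir_i=-\mu_i\ \mbox{ a.e.}
$$
Let $V$ be the sum of $r_i(e_i)$ over the busy servers, plus the number of waiting components in (M3), or plus the total need in (M4). An arrival adds $k_j$, and a completion at $i$ subtracts $r_i(e_i)$. So a busy server contributes $-\mu_i$ to the drift.

In every case the mean increase of $V$ at an arrival depends only on the class. Since $\sum_j\lambda_j\le\beta n$, \eqref{eq-cons} follows. The comparison with the $L_i$ holds because $\mu_i\ge1/\beta$, and because one unit of need accounts for at most $\beta$ replicas. Finally, \eqref{eq-cons} gives $0\le\Delta_tV=\Delta_0V-\int_0^t\Delta_sB\,ds$, and the coupling gives $\Delta_tU\le\beta\Delta_tV$. $\Box$

\subsection{An excess at a small backlog gets served}

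\begin{lem}
\label{lem-drain}
In (M1)--(M5), for $x\le y$ and $t\ge0$,
\begin{equation}\label{eq-drain}
\Delta_tU\le C_w\int_t^{t+w}\Delta_sB\,ds .
\end{equation}
\end{lem}

{\em Proof.} By the coupling and the Markov property, it suffices to take $t=0$.

Consider (M1) and (M2), with coupled workloads $W(s)\le W'(s)$. For $s\le w$ let
$$
\psi(s)=\E\sum_i\big[W_i'(s)\wedge(w-s)-W_i(s)\wedge(w-s)\big].
$$
Between arrivals, $W_i(s)\wedge(w-s)$ decreases at rate $\bI\{W_i(s)>0\}$. At an arrival, the terms of the unselected coordinates do not change, and the total of the other terms remains non-negative. Sorting does not affect the sum. Each coordinate is selected at rate at most $\beta$. Hence $\psi'(s)\ge-\beta\Delta_sB-\beta\psi(s)$ a.e. Since $\psi(w)=0$, we get
$$
\Delta_0U=\psi(0)\le\beta e^{\beta w}\int_0^w\Delta_sB\,ds .
$$

Consider (M3)--(M5), and a server $i$ that contributes to $\Delta_0U$. Then $\ell=L_i(x)<w$ and $L_i(y)\ge\ell+1$. Tag $\ell+1$ of the components or replicas at $i$ in $y$. Consider the following event on the time interval $[0,1]$:
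\begin{itemize}
\item no job selects $i$;
\item there is no service mark at any other server selected by a tagged job;
\item server $i$ has exactly $\ell$ marks, all in $[0,1/2]$ and all with $u\le1/\beta$.
\end{itemize}
At most $\beta w$ servers are involved, so the probability of this event is at least some $p>0$ that depends only on $\beta$ and $w$. On this event no tagged replica is cancelled. Therefore, throughout $[1/2,1]$, server $i$ is idle in the lower system and busy in the upper one. So it contributes at least $p/(2\beta)$ to $\int_0^1\Delta_sB\,ds$, and at most $w$ to $\Delta_0U$. The contributions of all other servers to the integral are non-negative. $\Box$

\section{Covariances and influences}
\label{sec-cov}

The facts in this section use only Lemma~\ref{lem-mon}. For bounded measurable $F$ and $G$, let
$$
\Gamma(F,G)(x)=\int q(x,dy)\,[F(y)-F(x)]\,[G(y)-G(x)] .
$$

\begin{lem}
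\label{lem-id}
The martingale $P_{t-s}F(X(s))$, $0\le s\le t$, equals its initial value plus the compensated sum of its jumps. For a fixed initial state,
\begin{equation}\label{eq-covt}
\Cov[F(X(t)),G(X(t))]=\int_0^t\E\,\Gamma(P_{t-s}F,P_{t-s}G)(X(s))\,ds .
\end{equation}
In a stable system,
\begin{equation}\label{eq-cov}
\Cov_\pi(F,G)=\int_0^\infty\E_\pi\Gamma(P_sF,P_sG)\,ds .
\end{equation}
\end{lem}

{\em Proof.} Let $x_s$ be a trajectory of the motion between jumps. Conditioning on the first jump shows that $s\mapsto P_{t-s}F(x_s)$ is absolutely continuous, with derivative
$$
-\int q(x_s,dy)\,[P_{t-s}F(y)-P_{t-s}F(x_s)] .
$$
This is the first claim. Formula \eqref{eq-covt} is the covariance of two compensated sums. Now draw the initial state from $\pi$. By \eqref{eq-covt},
$$
\Cov_\pi(F,G)=\Cov_\pi(P_tF,P_tG)+\int_0^t\E_\pi\Gamma(P_sF,P_sG)\,ds .
$$
A regeneration cycle contains an exponential empty period. By the renewal theorem, $P_tF\to\E_\pi F$ holds $\pi$-a.e., so the first term vanishes as $t\to\infty$. $\Box$

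\medskip
Say that a bounded function $F^*$ {\em dominates} $F$ if $|F(y)-F(x)|\le F^*(y)-F^*(x)$ whenever $x\le y$.

\begin{lem}
\label{lem-prod}
Let expectations refer either to $X(t)$ with a fixed initial state, or to $\pi$.

(i) If $F^*$ and $G^*$ dominate $F$ and $G$, then $|\Cov(F,G)|\le\Cov(F^*,G^*)$. In particular, bounded increasing functions are non-negatively correlated.

(ii) If $F_i^*$ dominates $F_i$, and $0\le F_i\le1$, then
$$
\Big|\E\prod_{i=1}^mF_i-\prod_{i=1}^m\E F_i\Big|\le\sum_{i<l}\Cov(F_i^*,F_l^*).
$$
\end{lem}

{\em Proof.} By the coupling, $P_sF^*$ dominates $P_sF$, and similarly for $G$. Jumps connect comparable states, so $|\Gamma(P_sF,P_sG)|\le\Gamma(P_sF^*,P_sG^*)$. Lemma~\ref{lem-id} gives (i). The function $\sum_{i<l}F_i^*$ dominates $\prod_{i<l}F_i$. Applying (i) to this product and $F_l$, for $l=m,m-1,\dots,2$, gives (ii). $\Box$

\section{The process starting from the empty state}
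\label{sec-empty}

This is the only section that uses the preference of new work for less loaded servers. It is not needed for Theorem~\ref{thm-main}.

Let $g(t)=\E V(X^\emptyset(t))$. By Lemmas~\ref{lem-mon} and \ref{lem-cons}, $g$ is increasing and concave, with
$$
g'(t)=\Lambda-\E B(X^\emptyset(t))\ge0 .
$$

\begin{lem}
\label{lem-growth}
Under the conditions of Theorem~\ref{thm-relax}, for $t,w\ge2$,
$$
g'(t)\le Cn\,\epsilon(t),\qquad\sup_s\frac1n\sum_i\pr\{L_i^\emptyset(s)>w\}\le\frac{C\epsilon(w)}{1-\rho}.
$$
\end{lem}

{\em Proof.} Fix an assignment with $\sum_j\lambda_ja_{ji}\le\rho\mu_i$ for all $i$.

{\em Models (M1), (M2), (M4).} Let $\Phi=\sum_i\mu_iW_i^2/2$. We claim that, given the workloads, a class $j$ arrival increases $\Phi$ in expectation by at most
\begin{equation}\label{eq-pref}
\sum_ia_{ji}W_i+C .
\end{equation}
Write $|\xi|=\sum_m\xi_m$, and let $W_{(m)}$ be the $m$-th smallest selected workload.
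\begin{itemize}
\item In \eqref{eq-wf}, component $m$ is placed at levels at most $\min_{i\in S_{jm}}W_i+\beta|\xi|$. This gives \eqref{eq-pref}.
\item In (M2), component $m$ is placed at levels at most $W_{(m)}+|\xi|$. By exchangeability, the mean increase is at most $\E\xi_1\sum_{m\le k_j}W_{(m)}+C$. This gives \eqref{eq-pref}.
\item In (M4), the job is served by the $k_j$ least loaded servers. The mean increase is at most $\sum_{m\le k_j}W_{(m)}+C$.
\item In \eqref{eq-coc}, the increase is $\sum_i\int_{W_i}^{W_i'}\mu_is\,ds$. By compensation, its mean is the expected sum of the $k_j$ smallest of the numbers $W_i+\xi_i$.
\end{itemize}
In the last two cases \eqref{eq-pref} follows because the sum of the $k_j$ smallest of any numbers $z_i$, $i\in S_j$, is at most $\sum_ia_{ji}z_i$.

Between arrivals $\Phi$ decreases at rate $\sum_i\mu_iW_i$. The mean of this sum is $g(t)$, also in (M4), since it obeys the same balance equation as $V$. We obtain
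\begin{equation}\label{eq-quad}
\E\Phi(t)+\frac{1-\rho}{\beta}\int_0^tg(s)\,ds\le Cnt .
\end{equation}

{\em Model (M3).} Put $Y_i=L_i+r_i(e_i)-1$, so that $V=\sum_iY_i$ and $L_i\le Y_i\le L_i+\beta^2$. Let $\Phi=\sum_iY_i^2/2$. An arrival increases $\Phi$ by at most $\sum_ia_{ji}Y_i+C$. Service at $i$ contributes a drift of at most $-\mu_iY_i+C$. So \eqref{eq-quad} holds again.

In all four models, \eqref{eq-quad} and the Cauchy--Schwarz inequality give $g(t)\le Cn\sqrt t$. Hence $g'(t)\le g(t)/t\le Cn/\sqrt t$. Since $g$ is increasing, \eqref{eq-quad} also gives $\sup g\le Cn/(1-\rho)$. The tail bound follows from $\sum_iL_i\le\beta V$.

{\em Model (M5) with PS.} Fix an integer $R\ge2\beta$ and a time $t\ge R^{3R}$. Among the $R$ values $1,R^3,\dots,R^{3(R-1)}$, choose $\ell$ such that
\begin{equation}\label{eq-gap}
\E\,\#\{i:\ \ell<L_i^\emptyset(t)\le R^3\ell\}\le n/R .
\end{equation}
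Put $T=R\ell$. Let $H$ be the set of servers with more than $R^2\ell$ replicas at time $t-T$, and let $\mu(H)=\sum_{i\in H}\mu_i$. Jobs arriving in $[t-T,t]$ are called {\em new}, and the earlier ones {\em old}. Let $N_i$ be the number of new jobs that select $i$. It is Poisson with mean at most $\beta T$. We count the completions in $[t-T,t]$.

Call a server in $H$ {\em depleted} once it has lost $R^2\ell/2$ old replicas. Completions occur at total rate at most $\beta n$, and each removes at most $\beta$ replicas. So the expected number of servers depleted by time $t$ is at most $2\beta^2n/R$. A non-depleted server $i\in H$ is busy. Under PS it completes new replicas at rate at most $2\beta N_i/(R^2\ell)$. It follows that the expected number of completions in $H$ is at least $T(\E\mu(H)-Cn/R)$, and that the expected number of completions of new replicas in $H$ is at most $CnT/R$.

Next we bound the number of new replicas present at time $t$ at a server $i\notin H$. If $L^\emptyset_i(t)\le\ell$, there are at most $\ell$. If $N_i>2\beta T$, there are at most $N_i$, and $\E N_i\bI\{N_i>2\beta T\}\le2$ by Chebyshev's argument. Otherwise there are at most $2\beta T$, and $\ell<L_i^\emptyset(t)\le R^2\ell+2\beta T\le R^3\ell$. By \eqref{eq-gap}, the expected total over $i\notin H$ is at most $CnT/R$.

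Consider a new class $j$ job that has had no completion in $H$ and has no replica left outside $H$. It has had at least $m_j=k_j\wedge|S_j\setminus H|$ completions outside $H$. Since $m_j\ge\sum_{i\notin H}a_{ji}$, we have $\sum_j\lambda_jm_j\ge\Lambda-\rho\mu(H)$. So the expected number of completions outside $H$ is at least $T(\Lambda-\rho\E\mu(H)-Cn/R)$.

The expected number of all completions is at most $T\,\E B(X^\emptyset(t))$. Therefore
$$
g'(t)+(1-\rho)\E\mu(H)\le Cn/R .
$$
Both terms on the left are non-negative. The set $H$ contains every server with $L_i^\emptyset(t-T)>R^{3R}$. As $t$ can be arbitrarily large, and $X^\emptyset$ is stochastically increasing,
$$
\sup_s\sum_i\pr\{L_i^\emptyset(s)>R^{3R}\}\le\frac{Cn}{(1-\rho)R}.
$$
For large $t$ and $w$, take $R=\lfloor\sqrt{\log t}\rfloor$ and $R=\lfloor\sqrt{\log w}\rfloor$, respectively. The remaining values of $t$ and $w$ are covered by increasing $C$. $\Box$

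\section{Locality over a finite interval}
\label{sec-finite}

\begin{lem}
\label{lem-finite}
Under the conditions of Corollary~\ref{cor-local}, for each $t$ and $f\in\cf_w$, the quantity $n^{-1}\sum_i\E f(L_i^{n,\emptyset}(t))$ converges. Its limit is determined by the limits of the neighbourhoods.
\end{lem}

{\em Proof.} Fix $M$. Delete every job that selects a server which is selected more than $M$ times in $[0,t]$. By \eqref{eq-local}, the expected number of deleted jobs is at most $n\delta_M$, where $\delta_M\to0$ as $M\to\infty$ and does not depend on $n$. Condition on the arrival times and classes. By Lemma~\ref{lem-mon}, the reduced system can be kept below the original one, so it performs no more work. The balance in the proof of Lemma~\ref{lem-cons} then shows that $\E V$ at time $t$ differs by at most $Cn\delta_M$. The same bound follows for $\sum_i\E f(L_i(t))$. It therefore suffices to prove the lemma for the reduced systems.

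Define the {\em local state} of a server to be its workload, or its queue and elapsed time. In (M4) and (M5), include the current replica sets of the jobs that selected it. Drive the system by the job sizes and the service marks, with an extra uniform label on each mark for the choice of a replica under PS. An {\em event at} a server is a service mark there or an arrival that selects it. Suppose two systems are driven by the same events in some region. Inside it, a difference of local states reaches a new server only at an event at an adjacent server, whose local states already differ.

Remove all jobs that select a server at distance more than $p$ from $i$ in the reduced hypergraph. The backlog $L_i(t)$ can change only if there is a path of $p$ distinct servers, leading to $i$, with events at these servers at strictly increasing times. Given the set of jobs, the arrival times are independent and uniform on $[0,t]$. There are at most $(\beta M)^p$ paths. For each path, the expected number of suitable sequences of events is at most $(M+\beta t)^p/p!$. The product tends to $0$ as $p\to\infty$.

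Thus, given ${\cal H}^n_t$, the mean of $f(L_i(t))$ in the reduced system is uniformly approximated by a fixed bounded function of a neighbourhood of $i$ of fixed radius. Local convergence completes the proof. $\Box$

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-pf1}

\begin{lem}
\label{lem-var}
In a stable system of kind (M1)--(M5), $\Var_\pi U\le C_wn$.
\end{lem}

{\em Proof.} Let $x\le y$. By \eqref{eq-drain} and \eqref{eq-contr},
$$
0\le\Delta_tU\le\beta\Delta_0V,\qquad\int_0^\infty\Delta_tU\,dt\le C_ww\int_0^\infty\Delta_sB\,ds\le C_w\Delta_0V .
$$
Hence $\int_0^\infty[P_tU(y)-P_tU(x)]^2dt\le C_w[V(y)-V(x)]^2$ for any two comparable states. Every jump connects comparable states. By \eqref{eq-cov}, Fubini's theorem and \eqref{eq-cons},
$$
\Var_\pi U\le C_w\int\pi(dx)\int q(x,dy)\,[V(y)-V(x)]^2\le C_wn .\qquad\Box
$$

\medskip
In every model except (M2), take $c_{il}=\Cov_\pi(L_i\wedge w,L_l\wedge w)$. For $f_i\in\cf_w$, the function $L_i\wedge w$ dominates $f_i(L_i)$. So Lemma~\ref{lem-prod} gives $c_{il}\ge0$ and \eqref{eq-D}, and Lemma~\ref{lem-var} is \eqref{eq-sum}.

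In (M2) the workloads of the labelled servers are exchangeable. Put $F_i=n^{-1}\sum_lf_i(W_l)$. This is a function of the sorted vector. It is dominated by $U/n$, and has the same mean as $f_i(W_i)$. Comparing sampling with and without replacement, we get
$$
\Big|\E\prod_{i\in A}f_i(W_i)-\E\prod_{i\in A}F_i\Big|\le\binom{|A|}2\frac1n .
$$
By Lemmas~\ref{lem-prod} and \ref{lem-var}, the numbers $c_{il}=1/n+\Var_\pi(U)/n^2$ satisfy \eqref{eq-D} and \eqref{eq-sum}.

It remains to treat the workloads in (M4), which are not functions of the state. Starting from the state $x$, run the system for a further time $w$ with the arrivals switched off. Then $W_i\wedge w$ is the busy time of server $i$ in this period. Add the accumulated busy times to the state as new coordinates; Lemma~\ref{lem-mon} remains true. Write a covariance as the mean conditional covariance given $x$, plus the covariance under $\pi$ of the conditional means. Lemma~\ref{lem-prod}(i) applies to both terms. As before, this yields \eqref{eq-D} with $c_{il}=\Cov(W_i\wedge w,W_l\wedge w)\ge0$.

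Let $\tilde U(x)$ be the conditional mean of $\sum_iW_i\wedge w$. Apply \eqref{eq-contr} to the system without arrivals. It shows that, for two comparable states, the mean total future busy times differ by at most $\beta$ times the difference of $V$. By \eqref{eq-covt}, the conditional variance of $\sum_iW_i\wedge w$ is therefore at most $Cnw$. It also follows that $0\le\Delta_t\tilde U\le\beta\Delta_0V$.

Under FCFS, later arrivals do not affect earlier jobs. So in the system with arrivals, the busy time of server $i$ in $[0,w]$ equals $W_i\wedge w$ if no job selects $i$ in $[0,w]$. That event is independent of the service marks and has probability at least $e^{-\beta w}$. This gives \eqref{eq-drain} for $\tilde U$. The proof of Lemma~\ref{lem-var} now shows that $\Var_\pi\tilde U\le C_wn$, and \eqref{eq-sum} follows. Theorem~\ref{thm-main} is proved.

\medskip
The orders $\eta$ and $1/n$ in Corollary~\ref{cor-main} cannot be improved. Take $\mu_i=1$ and $\rho\le1/2$, and let each job put one unit of work on each of two servers. In \eqref{eq-cov}, with $F=W_i\wedge1$ and $G=W_l\wedge1$, keep only the jobs that select $i$ and $l$ and find both idle. By Lemma~\ref{lem-prod}(i), both are idle with probability at least $1/4$. Hence
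$$
D_1(\{i,l\})\ge\frac{\lambda_{il}}4\int_0^1e^{-2\beta t}(1-t)^2dt .
$$

\section{Proof of Theorem~\ref{thm-relax}}
\label{sec-pf2}

Fix the system. By Lemma~\ref{lem-growth}, there is a level that all backlogs $L_i^\emptyset(t)$ stay below with probability at least $1/2$, for each $t$. From any such state, the system is empty a fixed time later with probability bounded away from $0$. So the probability of being empty at time $t$ does not tend to $0$. The mean regeneration cycle is therefore finite, and the system is stable. Letting $s\to\infty$ in Lemma~\ref{lem-growth} gives \eqref{eq-tight}. Since $g'\ge0$, we also have $\E_\pi B\le\Lambda$.

Couple $X^\emptyset(\cdot)$ below a stationary process. The left side of \eqref{eq-relax} is at most $n^{-1}[\E_\pi U-\E U(X^\emptyset(t))]$. (In (M2), apply the same random permutation to both sorted vectors.) Use \eqref{eq-drain} with $x$ empty and $y$ drawn from $\pi$:
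$$
\E_\pi U-\E U(X^\emptyset(t))\le C_w\int_t^{t+w}\big[\E_\pi B-\E B(X^\emptyset(s))\big]ds\le C_ww\,g'(t).
$$
Lemma~\ref{lem-growth} now gives \eqref{eq-relax}. Theorem~\ref{thm-relax} is proved.

\medskip
{\em Proof of Corollary~\ref{cor-local}.} Let $f\in\cf_w$. By \eqref{eq-relax}, the convergence of $n^{-1}\sum_i\E f(L_i^{n,\emptyset}(t))$ as $t\to\infty$ is uniform in $n$. By Lemma~\ref{lem-finite}, both iterated limits therefore exist and are equal. By Corollary~\ref{cor-main}, the variance of $n^{-1}\sum_if(L_i^n(\infty))$ tends to $0$. Lemma~\ref{lem-growth} and \eqref{eq-tight} give tightness, uniformly in $n$ and $t$. Hence the limits define a probability distribution $\nu$ on $[0,\infty)$, and the convergence extends to all bounded continuous $f$. $\Box$

\section{Proof of Theorem~\ref{thm-coc}}
\label{sec-pf3}

The non-negativity of the $c_{il}(\theta)$ and \eqref{eq-D} follow from Lemma~\ref{lem-prod} for $W^\emptyset(t)$, by letting $t\to\infty$.

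The map \eqref{eq-coc} is increasing in $W$ and in $\xi$. It commutes with adding a constant to all workloads, and with multiplying $W$ and $\xi$ by a positive constant. It increases no workload by more than $\max_i\xi_i$. These are the only facts about it that we use.

Fix a set $I$ of $N$ servers, and let
$$
F=\frac1{Nw}\sum_{l\in I}W_l\wedge w\ \in[0,1].
$$
Fix $\alpha\in(0,1)$, $K>1$ and $b>0$. Call a job {\em large} if $\max_qZ_q>b$, and {\em small} otherwise. The replica durations of small jobs are bounded by some $b'$, which depends only on $b$, $r$ and $\beta$.

We introduce a second parameter $\kappa\in[1,K]$, which multiplies the arrival rates of the large jobs. Let $m_t(\theta,\kappa)$ and $v_t(\theta,\kappa)$ be the values of $\E F$ and $\E|F-\E F|$ at time $t$, for the process started empty. Let $m$ and $v$ be their limits as $t\to\infty$. These functions are defined for all $\theta>0$, and $m_t$ is increasing in $t$, $\theta$ and $\kappa$. Since $0\le m\le1$, a change of variables gives
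\begin{equation}\label{eq-shift}
\int_0^1[m(z\theta,\kappa)-m(\theta,\kappa)]\,d\theta\le1-1/z,\qquad z\ge1 .
\end{equation}

\begin{lem}
\label{lem-infl}
Let $\gamma=\alpha^2$ and $T=b'/\gamma$. Suppose that $N\ge\beta e^{K\beta^2T}/\alpha$. Then for $\theta\le1$,
$$
v_t(\theta,\kappa)\le\frac1\alpha\Big[m\Big(\frac\theta{1-\gamma},\kappa\Big)-m_t(\theta,\kappa)\Big]
+2\kappa\,\partial_\kappa m_t+\sqrt{\alpha\,\theta\,\partial_\theta m_t}\ .
$$
\end{lem}

{\em Proof.} Write $W=W^\emptyset$. Let $J_s(p)\ge0$ be the jump of the martingale $P_{t-s}F(W(s))$ that would be caused by the arrival of a job $p$ at time $s$. Let $\sigma(dp)$ be the intensity measure of the jobs. We use the Margulis--Russo formula for Poisson processes \cite[Chapter 19]{LP}: the derivative of the mean of a bounded functional, in the direction of a finite intensity measure, is the mean effect of adding one point, integrated against that measure. It gives
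\begin{equation}\label{eq-russo}
\E\int_0^t\!\!\int J_s(p)\,\sigma(dp)\,ds=\theta\,\partial_\theta m_t,\qquad
\E\int_0^t\!\!\int_{\rm large}J_s(p)\,\sigma(dp)\,ds=\kappa\,\partial_\kappa m_t .
\end{equation}

First let $s\ge t-T$. The set of servers affected by one extra job starts with at most $\beta$ elements. Each element is selected at rate at most $K\beta$, and each such selection adds at most $\beta$ servers to the set. Its mean size at time $t$ is thus at most $\beta e^{K\beta^2T}$. By the assumption on $N$, $J_s(p)\le\alpha$.

Now let $s<t-T$, and let $p$ be small. Let $\hat W$ be the process started empty and driven by the same jobs as $W$, whose positive workloads decrease at rate $1-\gamma$. Then $W\le\hat W$. A change of the time scale gives $\E F(\hat W(t))\le m(\theta/(1-\gamma),\kappa)$. Let $W^+$ be the process $W$ with the job $p$ added at time $s$. We claim that, component-wise,
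$$
W^+(s+u)\le\hat W(s+u)+b'-\gamma u,\qquad0\le u\le T .
$$
This is true at $u=0$. Between arrivals, the right side is non-negative and decreases at rate at most $1$, while the left side decreases at rate $1$ if it is positive. Arrivals preserve the inequality, because \eqref{eq-coc} is increasing and commutes with adding a constant. The claim follows. It gives $W^+(s+T)\le\hat W(s+T)$, and so $W^+(t)\le\hat W(t)$.

Let $Y_s$ be the conditional mean of $F(\hat W(t))-F(W(t))$, given the jobs that arrived by time $s$. It is a non-negative martingale, and we have shown that $J_s(p)\le Y_{s-}$. Let $\tau$ be the first time at which $Y$ exceeds $\alpha$. By Doob's inequality, $\pr\{\tau\le t\}\le Y_0/\alpha$, and this is at most the first term in the lemma. Up to time $\tau$, we have $J_s(p)\le\alpha$ for every small job.

By Lemma~\ref{lem-id}, $F(W(t))-m_t$ is the sum of two compensated sums of jumps, one over the large jobs and one over the small jobs. Stop both at $\tau$. By \eqref{eq-russo}, the first has mean absolute value at most $2\kappa\,\partial_\kappa m_t$, and the second has variance at most $\alpha\,\theta\,\partial_\theta m_t$. On the event $\{\tau\le t\}$ use $|F-m_t|\le1$. $\Box$

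\begin{lem}
\label{lem-large}
For any $K>1$ and $s>1$ there is a $b$, depending only on $K$, $s$ and $G_1,\dots,G_r$, such that
$$
m(\theta,K)\le s^\beta\,m(s^{\beta+r}\theta,1)\qquad\mbox{for all }\theta .
$$
\end{lem}

{\em Proof.} Let $G_q'$ be the measure $G_q$ with its part on $(b,\infty)$ multiplied by $K$. We first show that, for all large $b$,
\begin{equation}\label{eq-tail}
G_q'((x,\infty))\le s\,\bar G_q(x/s)\qquad\mbox{for all real }x .
\end{equation}
This is clear if $G_q$ has bounded support. Otherwise, by \eqref{eq-rapid}, there is a $b_0$ such that $K\bar G_q(x)\le\bar G_q(x/s)$ for $x\ge b_0$. This gives \eqref{eq-tail} for $x\ge b_0$. For $x<b_0$ it holds once $(K-1)\bar G_q(b)\le(s-1)\bar G_q(b_0)$.

With parameters $(\theta,K)$, the intensity of the vectors $(Z_1,\dots,Z_r)$ of class $j$ is at most $\theta\lambda_j\,G_1'\otimes\dots\otimes G_r'$. By \eqref{eq-tail} and the quantile coupling in each coordinate, these jobs can be matched to distinct jobs of a second system, with the same arrival times and classes and with larger vectors. In the second system the rates are $s^r\theta\lambda_j$ and the variables are $sZ_q$. We have $\phi_{ji}(sZ)\le s^\beta\phi_{ji}(Z)$. So our system is dominated by the one with rates $s^r\theta\lambda_j$ and durations $s^\beta\xi_i$. Rescaling time and workloads shows that the steady state of the latter is $s^\beta$ times that of the system with parameters $(s^{\beta+r}\theta,1)$. It remains to note that $F(s^\beta W)\le s^\beta F(W)$. $\Box$

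\medskip
We now combine the two lemmas. Average the bound of Lemma~\ref{lem-infl}, with $\theta$ uniform on $(0,1]$ and $\log\kappa$ uniform on $[0,\log K]$. The average of $\theta\,\partial_\theta m_t$ is at most $1$, and that of $\kappa\,\partial_\kappa m_t$ is at most $1/\log K$. Let $t\to\infty$ and use \eqref{eq-shift}. We find that the average of $v(\theta,\kappa)$ is at most $\alpha+2/\log K+\sqrt\alpha$.

The systems with parameters $(\theta,1)$ and $(\theta,\kappa)$ can be coupled in order. Therefore
$$
v(\theta,1)\le v(\theta,\kappa)+2[m(\theta,K)-m(\theta,1)].
$$
With $b$ from Lemma~\ref{lem-large}, and by \eqref{eq-shift} again,
$$
\int_0^1v(\theta,1)\,d\theta\le\alpha+\sqrt\alpha+\frac2{\log K}+2(s^\beta-1)+2(1-s^{-\beta-r}).
$$
Choose $\alpha$, $K$ and $s$ so that the right side is at most $\varepsilon/w^2$. Then choose $b$ by Lemma~\ref{lem-large}, and $N$ by Lemma~\ref{lem-infl}. None of these choices depends on the system. For every server $i$ and every set $I$ of $N$ servers,
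$$
\frac1N\sum_{l\in I}\int_0^1c_{il}(\theta)\,d\theta=w\int_0^1\Cov(W_i\wedge w,F)\,d\theta\le w^2\int_0^1v(\theta,1)\,d\theta\le\varepsilon .
$$
So there cannot be $N$ servers $l$ with $\int_0^1c_{il}\,d\theta>\varepsilon$. Theorem~\ref{thm-coc} is proved.

\medskip
{\em Proof of Corollary~\ref{cor-coc}.} By \eqref{eq-D}, it suffices to consider
$$
Q_1(\theta)=\frac1{n^2}\sum_{i\ne l}c_{il}(\theta),\qquad Q_2(\theta)=\frac1n\sum_{i\ne l}\lambda_{il}c_{il}(\theta).
$$
We have $c_{il}\le w^2$ and $\sum_l\lambda_{il}\le\beta^2$. By Theorem~\ref{thm-coc}, the integrals of $Q_1$ and $Q_2$ are at most $\varepsilon+Nw^2/n$ and $\beta^2\varepsilon+Nw^2\eta$, respectively. This proves (i).

For (ii), let $\theta_0$ be a continuity point, and let $\theta\in[\theta_0,\theta_0+\delta]$. Couple the two steady states in order, and let $d_i\ge0$ be the difference of the means of $W_i\wedge w$. Then $|c_{il}(\theta)-c_{il}(\theta_0)|\le2w(d_i+d_l)$. Hence, for $k=1,2$,
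$$
Q_k(\theta_0)\le Q_k(\theta)+\frac{C_w}n\sum_id_i .
$$
Average over $\theta\in[\theta_0,\theta_0+\delta]$, let $n\to\infty$, and then let $\delta\to0$. $\Box$

\end{document}
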